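\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Rotations-reducibility for all frequencies]
{A short proof of rotations-reducibility for $\SL(2,\R)$ cocycles with
arbitrary frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Avila, Fayad and Krikorian that an
analytic one-frequency cocycle close to a constant rotation is analytically
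conjugate to a cocycle of rotations, under a condition on its fibered rotation
number and none on the irrational frequency. The same step is made at every
continued fraction denominator. It consists of one contraction and one
truncated cohomological equation.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\R/\Z$. A frequency $\alpha\in\R$ and an analytic map
$A:\T\to\SL(2,\R)$ define the quasiperiodic cocycle
\[
(\alpha,A):\T\times\R^2\to\T\times\R^2,\qquad (x,z)\mapsto(x+\alpha,A(x)z).
\]
The eigenvalue equation of the Schr\"odinger operator with potential
$v:\T\to\R$ corresponds to the choice
\[
A(x)=S_{v,E}(x)=\begin{pmatrix}E-v(x)&-1\\1&0\end{pmatrix}.
\]
The cocycle is called \emph{rotations-reducible} if
$B(x+\alpha)A(x)B(x)^{-1}\in\SO(2,\R)$ for some analytic $B:\T\to\SL(2,\R)$.
Avila, Fayad and Krikorian \cite{AFK} discovered that this property, unlike
conjugacy to a constant, can be established without any arithmetic assumption
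on $\alpha$. For Schr\"odinger cocycles their result reads as follows.

\begin{thm}[\cite{AFK}, Theorem 1.1]\label{schrodinger}
If the analytic potential $v$ is close enough to a constant, then for all
$\alpha\in\R$ the energies $E$ at which $(\alpha,S_{v,E})$ is
rotations-reducible form a set of positive measure.
\end{thm}

Our purpose is to prove the main theorem of \cite{AFK}, of which this is a
consequence, in a simpler way. We first review the existing approaches.

For Diophantine $\alpha$, conjugacy to a constant goes back to Dinaburg and
Sinai \cite{DS}; see also Herman \cite{H} and Eliasson \cite{E}. To reach all
frequencies, \cite{AFK} selects a subsequence of the denominators of $\alpha$
by means of ``bridges'' and estimates Birkhoff sums along it. The corresponding
iterates of the cocycle are then brought close to rotations by repeated use of
the algebraic conjugacy trick of \cite{FK}, and a commutation argument carries
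the information back to the cocycle itself.

Hou and You \cite{HY} found another approach, in continuous time, which combines
the elimination of non-resonant terms with Floquet theory. It is transferred to
cocycles by the embedding theorem of You and Zhou \cite{YZ}. Higher dimensional
cocycles are treated in \cite{ZW}. The schemes of Krikorian, Wang, You and Zhou
\cite{KWYZ} for forced circle flows, and of Cheng, Ge, You and Zhou \cite{CGYZ}
for ultradifferentiable cocycles, solve truncated homological equations with
variable coefficients. They rely on bridges and on strips whose width tends to
zero, and they produce $C^\infty$ conjugacies. Argentieri and Fayad \cite{AF}
handle smooth cocycles with the trick of \cite{FK} and a different subsequence
of denominators.

To state the main theorem, let $\Delta_h=\{x\in\C/\Z:|\im x|<h\}$, and let
$C^\omega_h(\T,*)$ be the set of $*$-valued maps on $\T$ with a bounded
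holomorphic extension to $\Delta_h$. The supremum of the norm of the extension
is denoted by $\|\cdot\|_h$. We write $R_\phi$ for the rotation of angle
$2\pi\phi$, $\|\cdot\|_\T$ for the distance to $\Z$, $\rho(\alpha,A)$ for the
fibered rotation number, and $(q_n)_{n\ge0}$ for the continued fraction
denominators of $\alpha$. Let $\cQ_\alpha(\tau,\nu,\varepsilon)$ consist of
those $\rho\in\T$ for which
\begin{equation}\label{condition}
\|2q_n\rho\|_\T>\varepsilon\max\{q_{n+1}^{-\nu},q_n^{-\tau}\}
\qquad\text{for all }n\ge0.
\end{equation}

\begin{thm}[\cite{AFK}, Theorem 1.3]\label{main}
Given $\tau,\varepsilon,h_*>0$ and $0<\nu<1$, there is
$\epsilon_*=\epsilon_*(\tau,\nu,\varepsilon,h_*)>0$ for which the following
holds. Suppose that $\alpha$ is irrational, that $h>h_*$, that
$A\in C^\omega_h(\T,\SL(2,\R))$ satisfies $\|A-R\|_h<\epsilon_*$ for some
$R\in\SO(2,\R)$, and that
$\rho=\rho(\alpha,A)\in\cQ_\alpha(\tau,\nu,\varepsilon)$. Then one can find
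$B\in C^\omega_{h-h_*}(\T,\SL(2,\R))$ and $\phi\in C^\omega_{h-h_*}(\T,\R)$
such that
\begin{enumerate}
\item $\|B-\id\|_{h-h_*}<\varepsilon$ and $\|\phi-\rho\|_{h-h_*}<\varepsilon$,
\item $B(x+\alpha)A(x)B(x)^{-1}=R_{\phi(x)}$.
\end{enumerate}
\end{thm}

In (1), $\rho$ stands for any fixed real representative. The threshold
$\epsilon_*$ is uniform in $\alpha$ and $h$.\footnote{In \cite{AFK} the
threshold is also chosen after $h_*$, although $h_*$ is not displayed among its
arguments. The theorem is stated there for $\nu<1/2$.}

Here is the idea of the proof. Suppose that the cocycle is $\eta$-close to
$R_\rho$, and put $q=q_{n+1}$. By \eqref{condition}, the divisors
$\|2\rho-k\alpha\|_\T$ are at least $\kappa$, a negative power of $q_n$, for all
$|k|$ up to some $N\ge\kappa q$. One contraction then removes all harmonics of
order at most $N$ from the non-conformal part of the cocycle. What is left is
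$O(e^{-2\pi\delta N})$ on a strip narrower by $\delta$. Next, a conjugacy by
rotations removes the harmonics $0<|k|<q$ from the angle. On the strip this
conjugacy may be huge, of size $e^{O(\eta q/\kappa)}$. But both exponents are
proportional to $q$, so the gain exceeds the cost as soon as
$\eta\ll\delta\kappa^2$, \emph{a condition that does not involve $q_{n+1}$}.
The step can therefore be made at every denominator, however large the next one
is. Enough of the gain remains to undo all the rotations at the end.

Apart from textbook facts on continued fractions and rotation numbers, recalled
in Section \ref{prelim}, the argument is self-contained. It involves no
subsequence of denominators, no distinction between Diophantine and Liouvillean
scales, no iterates of the cocycle, and no passage to continuous time.

For completeness we include the deduction of Theorem \ref{schrodinger}. For
irrational $\alpha$ it follows the one in \cite{AFK}.

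\begin{proof}[Proof of Theorem \ref{schrodinger}]
After shifting $E$ we may suppose that $\|v\|_h$ is small, for a fixed $h>0$.
For $E\in I=[-1,1]$, the matrix $S_{0,E}$ is conjugate to $R_{r(E)}$, where
$E=2\cos2\pi r(E)$ and $r(E)\in[\frac16,\frac13]$, by an element of $\SL(2,\R)$
that is bounded uniformly in $E$.

Let $\alpha$ be irrational. By Lemma \ref{rotation}, the continuous function
$\rho(E)=\rho(\alpha,S_{v,E})$ is close to $r(E)$, so
$\rho(I)\supset[\frac15,\frac3{10}]$. By \eqref{sum} we can fix
$\varepsilon\le1$, independently of $\alpha$, so that the complement of
$\cQ=\cQ_\alpha(1,\frac14,\varepsilon)$ has measure at most $\frac1{20}$. At each
energy in $Y_\alpha=I\cap\rho^{-1}(\cQ)$, Theorem \ref{main} gives a conjugacy to
rotations, bounded on $\Delta_{h/2}$ by an absolute constant. Applying it at
nearby energies and using Lemma \ref{rotation}, we see that $\rho$ is Lipschitz
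on $Y_\alpha$ with an absolute constant. Since $\rho(Y_\alpha)$ has measure at
least $\frac1{20}$, the measure of $Y_\alpha$ is at least an absolute constant
$c_0>0$.

If $\alpha$ is rational, take irrational $\alpha_j\to\alpha$. The set
$\limsup Y_{\alpha_j}$ has measure at least $c_0$, and for $E$ in this set
Montel's theorem provides a limit of the conjugacies.
\end{proof}

\subsection{Further remarks}

\subsubsection{Origin of the ingredients}
The closest earlier arguments are those of \cite{HY}, \cite{KWYZ} and
\cite{CGYZ}. Removing all non-resonant harmonics at once is an idea of Hou and
You, who use the implicit function theorem; a version for cocycles is in
\cite{CCYZ}. Step 1 in Section \ref{inductive} is an explicit scalar form of it.
Removing the low harmonics of the angle by a large rotation, controlling the
mean by the rotation number, and later undoing the rotation are all part of the
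scheme of \cite{KWYZ,CGYZ}. Playing two exponentials in $q_{n+1}$ against each
other is also a feature of \cite{AFK,HY}. Our contribution is the way these
devices are combined in Proposition \ref{step}, which lets the induction run
over all denominators with a single estimate to propagate and a summable loss of
width.

\subsubsection{Scope}
The proof applies equally when $\rho$ is Diophantine with respect to $\alpha$
(Remark \ref{diophantine}). It does not give the further result of \cite{HY}
that the threshold can be chosen independently of the arithmetic of $\rho$. The
global dichotomy \cite[Theorem 1.2]{AFK} is derived there from Theorem
\ref{main} by renormalization and Kotani theory, and we have nothing to add to
that derivation.

\section{Notations and preliminaries}\label{prelim}

From now on $\alpha$ is irrational. We write $e(x)=e^{2\pi ix}$ and
$f^+(x)=f(x+\alpha)$.

\subsection{Complex notation and norms}
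Identify $\R^2$ with $\C$ and let $\sigma z=\bar z$. Each real $2\times2$ matrix
can be written uniquely as $a+b\sigma$ with $a,b\in\C$. In this notation
\[
\sigma a=\bar a\sigma,\qquad \sigma^2=\id,\qquad R_\phi=e(\phi),\qquad
\det(a+b\sigma)=a\bar a-b\bar b.
\]
If the determinant is $1$, the inverse is $\bar a-b\sigma$.

All our computations take place on the real circle, and analyticity is measured
through Fourier coefficients. For $a,b:\T\to\C$ and $h>0$ set
\[
|a|_h=\sum_{k\in\Z}|\hat a(k)|e^{2\pi h|k|},\qquad
|a+b\sigma|_h=|a|_h+|b|_h.
\]
These are Banach algebra norms. They are invariant under $f\mapsto f^+$ and
$a\mapsto\bar a$, and under inversion of $\SL(2,\R)$-valued maps. In particular
$|R_g|_h\le e^{2\pi|g|_h}$ for real $g$, and $\log(1+f)$ and $(1+f)^{\pm1/2}-1$
have norm at most $2|f|_h$ when $|f|_h\le1/2$. For $0<\delta<h$,
\begin{equation}\label{tail}
|f|_{h-\delta}\le e^{-2\pi\delta N}|f|_h
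\qquad\text{if }\hat f(k)=0\text{ for }|k|<N.
\end{equation}

The entries of $M=a+b\sigma$ are, up to sign, the real and imaginary parts of
$a\pm b$. Hence $M$ extends holomorphically to $\Delta_h$ if $|M|_h<\infty$.
Together with the bound $|\hat f(k)|\le\|f\|_he^{-2\pi h|k|}$, this gives
\begin{equation}\label{norms}
\|M\|_h\le C|M|_h,\qquad |M|_{h-\delta}\le C\delta^{-1}\|M\|_h
\qquad(0<\delta\le1,\ \delta<h),
\end{equation}
with an absolute constant $C$.

\subsection{The fibered rotation number}
If $A:\T\to\SL(2,\R)$ is continuous and homotopic to a constant, there is a
continuous $f:\T^2\to\R$ such that $A(x)e(y)$ is a positive multiple of
$e(y+f(x,y))$. The Birkhoff averages of $f$ under
$(x,y)\mapsto(x+\alpha,y+f(x,y))$ converge uniformly to a constant, whose class
in $\T$ is $\rho(\alpha,A)$. This class depends continuously on $A$, and it is
unchanged by conjugacies homotopic to a constant \cite{H,JM}. We need one
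standard estimate.

\begin{lem}\label{rotation}
If $\phi:\T\to\R$ is continuous and
$d=\sup_{x\in\T}\|A(x)-R_{\phi(x)}\|<1$, then
$\|\rho(\alpha,A)-\hat\phi(0)\|_\T\le d$.
\end{lem}

\begin{proof}
The angle between $A(x)z$ and $R_{\phi(x)}z$ is at most $\arcsin d\le2\pi d$, so
$f$ can be chosen with $|f(x,y)-\phi(x)|\le d$. The Birkhoff averages of $\phi$
tend to $\hat\phi(0)$.
\end{proof}

\subsection{Continued fractions}
The denominators satisfy $1=q_0\le q_1<q_2<\cdots$ and $q_{n+2}\ge2q_n$.
Moreover (see \cite{Kh}),
\begin{equation}\label{cf}
\|q_n\alpha\|_\T\le\frac1{q_{n+1}},\qquad
\|k\alpha\|_\T\ge\frac1{2q_{n+1}}\quad\text{for }0<|k|<q_{n+1}.
\end{equation}
Since $q_{2j+1}\ge q_{2j}\ge2^j$, we have
\begin{equation}\label{sum}
\sum_{n\ge0}q_n^{-\lambda}\le\frac2{1-2^{-\lambda}}
\qquad\text{for every }\lambda>0.
\end{equation}

\section{Choice of the scales}\label{scales}

Fix $\tau,\nu,\varepsilon,h_*$ as in Theorem \ref{main}. Decreasing
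$\varepsilon$ or $h_*$ only strengthens the theorem, so we assume that both are
at most $1$. Put
\[
\gamma=\frac\varepsilon2,\qquad s=\max\Big\{\tau+1,\frac1{1-\nu}\Big\},\qquad
\lambda=\frac1{2s},\qquad c=\frac{(1-2^{-\lambda})h_*}4.
\]
At step $n$, the lower bound for the divisors, the order of truncation and the
loss of width will be
\[
\kappa_n=\gamma q_n^{-s},\qquad
N_n=\max\{\kappa_nq_{n+1},\gamma q_{n+1}^{1/s}\},\qquad
\delta_n=cq_n^{-\lambda}.
\]
Thus $\kappa_nq_{n+1}\le N_n\le q_{n+1}$, and $\sum\delta_n\le h_*/2$ by
\eqref{sum}.

\begin{lem}\label{divisors}
If $\rho\in\cQ_\alpha(\tau,\nu,\varepsilon)$, then
$\|2\rho-k\alpha\|_\T\ge\kappa_n$ for all $n\ge0$ and $|k|\le N_n$.
\end{lem}

\begin{proof}
Let $t=\|2q_n\rho\|_\T$. By \eqref{condition},
$N_n/q_{n+1}\le\gamma\max\{q_n^{-\tau},q_{n+1}^{-\nu}\}\le t/2$. Hence, by
\eqref{cf},
\[
q_n\|2\rho-k\alpha\|_\T\ge\|2q_n\rho-kq_n\alpha\|_\T
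\ge t-\frac{|k|}{q_{n+1}}\ge\frac t2\ge\gamma q_n^{-\tau}\ge q_n\kappa_n.
\qedhere
\]
\end{proof}

\begin{lem}\label{product}
For every $C_0\ge1$ there is $K$, depending only on $C_0,\gamma,s,h_*$, such that
\[
K_n:=\prod_{j=0}^{n-1}\frac{C_0}{\kappa_j}e^{-\delta_jN_j}\le Kq_n^{-3s}
\qquad\text{for all }n\ge0.
\]
\end{lem}

\begin{proof}
We have $K_0q_0^{3s}=1$ and $\delta_nN_n\ge c\gamma q_{n+1}^{\lambda}$. Therefore
\[
\frac{K_{n+1}q_{n+1}^{3s}}{K_nq_n^{3s}}\le\Gamma(q_{n+1}),\qquad\text{where}\quad
\Gamma(q)=\max\{1,C_0\gamma^{-1}q^{3s}e^{-c\gamma q^\lambda}\}.
\]
The integers $q_1,q_2,\dots$ are distinct, and $\Gamma(q)=1$ for all large $q$.
So we can take $K=\prod_{q=1}^\infty\Gamma(q)$.
\end{proof}

\begin{rem}\label{diophantine}
Condition \eqref{condition} is used only through Lemma \ref{divisors}. Suppose
instead that $\|2\rho-k\alpha\|_\T\ge\gamma_0(1+|k|)^{-\tau_0}$ for all $k\in\Z$,
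where $0<\gamma_0\le1\le\tau_0$, and take $s=2\tau_0$ and
$\gamma=2^{-\tau_0-1}\gamma_0$. For $|k|\le q_n^2$ the divisor is at least
$2\kappa_n$. For $|k|\le\kappa_nq_{n+1}$, reducing $k$ modulo $q_n$ moves
$k\alpha$ by at most $\kappa_n$ in $\T$, so the divisor is at least $\kappa_n$.
These two ranges cover $|k|\le N_n$, because $q_{n+1}^{1/s}>q_n^2$ implies
$q_{n+1}q_n^{-s}>q_{n+1}^{1/2}\ge q_{n+1}^{1/s}$. Thus Theorem \ref{main} holds
for such $\rho$ as well, with
$\epsilon_*=\epsilon_*(\gamma_0,\tau_0,\varepsilon,h_*)$.
\end{rem}

\section{The inductive step}\label{inductive}

\begin{prop}\label{step}
There is an absolute constant $C_0\ge1$ for which the following holds. Let
$q=q_{n+1}$ for some $n\ge0$, and let $0<\kappa,\delta\le1$, $h>\delta$ and
$\kappa q\le N\le q$. Suppose that $A:\T\to\SL(2,\R)$ has fibered rotation number
$\rho$, that $\|2\rho-k\alpha\|_\T\ge\kappa$ for $|k|\le N$, and that
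\begin{equation}\label{small}
|A-R_\rho|_h\le\eta\le\frac{\delta\kappa^2}{C_0}.
\end{equation}
Then there are $P:\T\to\SL(2,\R)$ and $g:\T\to\R$ such that
$\tilde A=R_{-g^+}(P^+)^{-1}APR_g$ has fibered rotation number $\rho$ and
\[
|P-\id|_h\le C_0\frac\eta\kappa,\qquad 2\pi|g|_h\le\delta N,\qquad
|\tilde A-R_\rho|_{h-\delta}\le C_0\frac\eta\kappa e^{-3\delta N}.
\]
\end{prop}

\begin{proof}
The letter $C$ denotes absolute constants that do not depend on $C_0$. Since
$\eta/\kappa\le1/C_0$, taking $C_0$ large makes each quantity of the form
$C\eta/\kappa$ below smaller than $1/4$.

\medskip\noindent\emph{Step 1: the non-conformal part.}
Write $A=a+b\sigma$ and $a=e(\rho)+u$, so that $|u|_h+|b|_h\le\eta$. For
$m:\T\to\C$, the coefficient of $\sigma$ in $(1-m^+\sigma)A(1+m\sigma)$ is
\[
am+b-\bar am^+-\bar bmm^+=Lm+F(m),
\]
where
\[
Lm=e(\rho)m-e(-\rho)m^+,\qquad F(m)=b+um-\bar um^+-\bar bmm^+.
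\]
Let $\Pi$ be the projection onto the harmonics $|k|\le N$. The operator $L$
multiplies the $k$-th harmonic by $e(\rho)-e(k\alpha-\rho)$, whose modulus is at
least $4\|2\rho-k\alpha\|_\T$. So $L$ is invertible on the range of $\Pi$, with
inverse of norm at most $1/(4\kappa)$. On the ball $|m|_h\le1$, the map $F$ is
bounded by $2\eta$ and is $2\eta$-Lipschitz. Hence $m\mapsto-L^{-1}\Pi F(m)$ is a
contraction of this ball into itself. Its fixed point satisfies
\[
|m|_h\le\frac\eta{2\kappa},\qquad Lm+F(m)=F(m)-\Pi F(m).
\]
Set
\[
P=\frac{1+m\sigma}{\sqrt{1-m\bar m}},\qquad A'=(P^+)^{-1}AP=a'+b'\sigma.
\]
Then $P$ is $\SL(2,\R)$-valued and homotopic to the identity, and
\[
|P-\id|_h\le C\frac\eta\kappa,\qquad |A'-R_\rho|_h\le C\frac\eta\kappa.
\]
The function $b'$ is the product of $F(m)-\Pi F(m)$ with two normalizing factors,
each of norm at most $2$. By \eqref{tail},
\[
|b'|_{h-\delta}\le C\eta e^{-2\pi\delta N}.
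\]

\medskip\noindent\emph{Step 2: the mean of the angle.}
Let $\phi=\frac1{2\pi}\im\log(e(-\rho)a')$. This is a real function with
$|\phi|_h\le C\eta/\kappa$. Since $\det A'=1$, we have
$a'=e(\rho+\phi)(1+b'\overline{b'})^{1/2}$. Consequently
\begin{equation}\label{xi}
A'=R_{\rho+\phi}+\xi,\qquad
|\xi|_{h-\delta}\le C|b'|_{h-\delta}\le C\eta e^{-2\pi\delta N}.
\end{equation}
The fibered rotation number of $A'$ is $\rho$, and $|\hat\phi(0)|<1/2$. So
Lemma \ref{rotation} gives
\begin{equation}\label{mean}
|\hat\phi(0)|\le C\eta e^{-2\pi\delta N}.
\end{equation}

\medskip\noindent\emph{Step 3: the low harmonics of the angle.}
Define the real trigonometric polynomial
\[
g(x)=\sum_{0<|k|<q}\frac{\hat\phi(k)}{e(k\alpha)-1}\,e(kx).
\]
By \eqref{cf}, the denominators have modulus at least $2/q$. Using \eqref{small}
and $\kappa q\le N$, we get
\[
2\pi|g|_h\le Cq\frac\eta\kappa\le\frac C{C_0}\delta\kappa q\le\delta N
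\]
for large $C_0$. In particular $|R_{\pm g}|_h\le e^{\delta N}$.

The function $\psi=\phi-g^++g$ consists of the mean of $\phi$ and its harmonics
$|k|\ge q$. Since $q\ge N$, \eqref{tail} and \eqref{mean} give
$|\psi|_{h-\delta}\le C(\eta/\kappa)e^{-2\pi\delta N}$. Finally,
\[
\tilde A=R_{-g^+}A'R_g=R_{\rho+\psi}+R_{-g^+}\,\xi\,R_g,
\]
so that, by \eqref{xi},
\[
|\tilde A-R_\rho|_{h-\delta}
\le C|\psi|_{h-\delta}+e^{2\delta N}|\xi|_{h-\delta}
\le C\frac\eta\kappa e^{-(2\pi-2)\delta N}
\le C_0\frac\eta\kappa e^{-3\delta N}.
\]
The rotation number is unchanged because $R_g$ is homotopic to the identity.
\end{proof}

\section{Proof of Theorem \ref{main}}

Take the scales of Section \ref{scales}, the constant $C_0$ of Proposition
\ref{step}, and the numbers $K_n$ and $K$ of Lemma \ref{product}. Put
\[
h_n=h-\frac{h_*}2-\sum_{j<n}\delta_j>h-h_*,\qquad W_n=\sum_{j<n}\delta_jN_j.
\]
Lemma \ref{rotation}, applied to the constant rotation $R$, shows that
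$\|R-R_\rho\|\le2\pi\epsilon_*$. By \eqref{norms}, $A_0=A$ then satisfies
$|A_0-R_\rho|_{h_0}\le\eta_0:=C\epsilon_*/h_*$, with $C$ absolute. We choose
$\epsilon_*$ so small that $K\eta_0\le c\gamma^2/C_0$.

We construct cocycles $A_n$ with fibered rotation number $\rho$ such that
\begin{equation}\label{induction}
|A_n-R_\rho|_{h_n}\le\eta_n:=\eta_0K_ne^{-2W_n}.
\end{equation}
Suppose that $A_n$ is given. By Lemma \ref{product},
\[
\eta_n\le K\eta_0q_n^{-3s}\le\frac{c\gamma^2}{C_0}q_n^{-2s-\lambda}
=\frac{\delta_n\kappa_n^2}{C_0}.
\]
Together with Lemma \ref{divisors}, this allows us to apply Proposition
\ref{step} with the parameters $q_{n+1},\kappa_n,\delta_n,h_n,N_n,\eta_n$. We
obtain $P_n$, $g_n$ and
\[
A_{n+1}=R_{-g_n^+}(P_n^+)^{-1}A_nP_nR_{g_n}.
\]
Since $\eta_{n+1}=C_0(\eta_n/\kappa_n)e^{-3\delta_nN_n}$, the estimate
\eqref{induction} holds for $n+1$.

It remains to undo the rotations. Write $|\cdot|$ for $|\cdot|_{h-h_*}$. The
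constants implicit in $O(\cdot)$ will depend only on $\tau,\nu,\varepsilon,h_*$.
Let $G_n=\sum_{j<n}g_j$, so that $|R_{\pm G_n}|\le e^{W_n}$, and set
\[
Z_0=\id,\qquad Z_{n+1}=Z_n\,R_{G_n}P_nR_{-G_n}.
\]
Then $Z_nR_{G_n}=P_0R_{g_0}\cdots P_{n-1}R_{g_{n-1}}$ is the conjugacy leading
from $A$ to $A_n$. Hence
\begin{equation}\label{conjugacy}
(Z_n^+)^{-1}AZ_n=R_{G_n^+}A_nR_{-G_n}
=R_{\rho+G_n^+-G_n}+R_{G_n^+}(A_n-R_\rho)R_{-G_n}.
\end{equation}
The factor $e^{-2W_n}$ in \eqref{induction} pays for the rotations. First,
\[
|R_{G_n}P_nR_{-G_n}-\id|\le e^{2W_n}C_0\frac{\eta_n}{\kappa_n}
\le\frac{C_0K\eta_0}\gamma q_n^{-2s}.
\]
By \eqref{sum} these bounds have sum $O(\epsilon_*)$, so $Z_n$ converges in the
norm $|\cdot|$ to some $Z:\T\to\SL(2,\R)$ with $|Z-\id|=O(\epsilon_*)$. Second,
the last term of \eqref{conjugacy} has norm at most $e^{2W_n}\eta_n=\eta_0K_n$,
which tends to $0$.

Let $B=Z^{-1}$ and $D=B^+AB^{-1}$. By \eqref{conjugacy}, for each $x\in\T$ the
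matrix $D(x)$ is a limit of rotations. It is therefore a rotation, that is, a
complex number of modulus one. Since $|B-\id|$ and $|A-R_\rho|$ are
$O(\epsilon_*)$, so is $|D-e(\rho)|$. Thus $D=R_\phi$, where
\[
\phi=\rho+\frac1{2\pi}\im\log(e(-\rho)D),\qquad |\phi-\rho|=O(\epsilon_*).
\]
By \eqref{norms}, $B$ and $\phi$ extend holomorphically to $\Delta_{h-h_*}$, and
they satisfy (1) once $\epsilon_*$ is small enough in terms of
$\tau,\nu,\varepsilon,h_*$. The identities $\det B=1$ and (2) hold on $\T$, hence
on the whole strip.
\qed

\end{document}
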